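\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\SectionPRL}[1]{\emph{#1.---~}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Ere}{E_{\rm re}}
\newcommand{\Tre}{T_{\rm re}}

\begin{document}

\title{The Attainable Limit of Feedback Cooling in Atomic Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lowest temperature at which dispersive imaging and feedback can cool an atomic gas. For a thermal gas with any statistics and interactions, we bound the energy that a controller can remove per scattered photon, and we construct a control potential that attains the bound with weak images. A non-degenerate gas stops cooling at the recoil temperature divided by the detected fraction of the scattered light. This limit does not depend on density. It exceeds the previous bound by a factor of eight times the number of atoms per pixel, and it lies above the transition temperature of a cloud previously predicted to condense. For non-interacting atoms we prove a similar floor arbitrarily far from equilibrium. Kinetic theory shows that a degenerate single-component Fermi gas reaches its limit without collisions.
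\end{abstract}

\maketitle

Feedback offers a way to cool an atomic gas without discarding most of its atoms. The idea descends from the stochastic cooling of particle beams~\cite{vanderMeer,Raizen,Ivanov}. In its current form, a dispersive image of the cloud sets a programmable optical potential~\cite{Szigeti,Hurst}. Field simulations predict that this loop can condense a quasi-1D Bose gas~\cite{Goh,Zhu}. Linear theory predicts ground-state cooling of low-lying collective modes~\cite{Mehdi2025}, and multimode feedback cooling of a condensate has now been observed~\cite{Thomas}.

How cold the whole cloud can become is less clear. Mehdi, Haine, Hope and Szigeti~\cite{Mehdi} balanced imaging noise against photon recoil. For one image per cycle and matched imaging and control resolutions, they obtained
\begin{equation}
T\geq \frac{\Tre}{2\eta\bar n\sigma_0}. \label{eq:old}
\end{equation}
Here $k_B\Tre=\Ere=\hbar^2k^2/2m$ is the recoil energy at wavelength $\lambda=2\pi/k$, $\eta$ is the detection efficiency, $\bar n$ is the column density, and $\sigma_0=3\lambda^2/2\pi$. This bound is about $1$~nK for a dense cloud. They concluded that $10^9$ bosons can be cooled to degeneracy, whereas a single-component Fermi gas, which does not rethermalize, cannot be cooled.

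However, no controller is known to approach Eq.~\eqref{eq:old}, and related work does not decide whether one exists. Vuleti\'c, Black and Thompson~\cite{Vuletic} studied feedback on atoms in a single resonator mode. They found a force proportional to the scattering rate into the detector, and final temperatures near the recoil limit. This anticipates the scale found below, but it concerns particular loops. Information thermodynamics constrains all loops~\cite{Jacobs,HorowitzSandberg,Yada}, and gives an attainable limit for one Gaussian mode~\cite{Kumasaki}. Under continuous monitoring these constraints involve the state conditioned on the measurement record, which is intractable for a gas. The general way to saturate them also requires control of the full many-body Hamiltonian~\cite{Jacobs}.

Here we obtain matching upper and lower bounds for a thermal gas. We show that feedback cooling ends where
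\begin{equation}
T\,\Phi(T)=T_*\equiv\frac{\Tre}{\eta f},\qquad f=\frac{\sigma_0}{4A}, \label{eq:main}
\end{equation}
up to a relative correction of at most $2f^2/3$. Here $A$ is the pixel area, $f$ is the collected fraction of the scattered light, and $\Phi$ is the variance of the imaged density relative to Poisson noise. For a non-degenerate ideal gas $\Phi=1$, and $T_*$ exceeds Eq.~\eqref{eq:old} by the factor $8N_A$, where $N_A=\bar nA$. In the experiment proposed in Ref.~\cite{Mehdi}, this factor is above $3000$. We then treat gases that never rethermalize.

\SectionPRL{Imaging and control scheme}
Far-detuned coherent light crosses a cloud of $N$ atoms along $z$. We measure exposure by the dose $D$, the mean number of photons scattered per atom. The lens passes transverse wavevectors in a disc of area $(2\pi)^2/A$, so the image has one independent mode per area $A$. Let $u_j(x,y)$ be a real orthonormal basis of the functions band-limited to this disc, so that $\sum_ju_j^2=1/A$. The monitored operators are
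\begin{equation}
L_j=\sum_{i=1}^N h_j(\bm r_i),\quad h_j=\frac{\sqrt{\sigma_0}}{2}u_j,\quad \sum_jh_j^2=f. \label{eq:modes}
\end{equation}
A dipole radiates a fraction $3/8\pi$ of its light per steradian in the forward direction, and the lens subtends $\lambda^2/A$. Their product is $f$. We take $f$ to be small and the cloud to lie within the depth of focus.

The record is $dy_j=2\sqrt\eta\langle L_j\rangle dD+dW_j$, with independent Wiener increments obeying $dW_j^2=dD$. The conditional state follows the usual stochastic master equation~\cite{Szigeti,Goh},
\begin{equation}
d\rho=-\frac{i}{\hbar}[H_t,\rho]dt+\mathcal L\rho\,dD+\sqrt\eta\sum_j\{\delta L_j,\rho\}dW_j, \label{eq:sme}
\end{equation}
where $\delta L_j=L_j-\langle L_j\rangle$. This gives each pixel the signal-to-noise ratio ${\rm SNR}=\bar n\sqrt{\eta A\sigma_0D}$, the shot-noise limit~\cite{Hope} also used in Ref.~\cite{Mehdi}. The uncontrolled Hamiltonian $H$ contains kinetic energy, a trap, and any position-dependent interaction. The controlled Hamiltonian $H_t$ and the probe intensity $dD/dt$ may depend on the past record in any way.

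Light scattering enters through $\mathcal L=\sum_j\mathcal D[L_j]+\mathcal L_u$, where $\mathcal D[L]\rho=-\frac12[L,[L,\rho]]$ and the Lindbladian $\mathcal L_u$ describes photons that miss the lens. As in Ref.~\cite{Mehdi}, recoiling atoms stay trapped. A momentum transfer $\hbar\bm q$ acts through $\sum_ie^{i\bm q\cdot\bm r_i}$, and the dipole pattern has $\langle q^2\rangle=2k^2$. The energy-weighted sum rule then fixes the heating of any thermal state,
\begin{equation}
\Tr(H\mathcal L\rho)=2N\Ere . \label{eq:heat}
\end{equation}
Backaction from the imaged modes supplies a fraction $2f^2/3$ of this total (Appendix A).

\SectionPRL{Energy available from one image}
A Gaussian estimate shows where Eq.~\eqref{eq:main} comes from. The proofs below do not use it. In a non-degenerate gas, the atom number of a pixel has variance $N_A$, while shot noise adds a variance $A/(\eta\sigma_0D)$ to its reading. The ratio of the two is $\xi=\eta\bar n\sigma_0D={\rm SNR}^2/N_A$. The best estimate $\delta N$ of the fluctuation therefore has variance $N_A\xi/(1+\xi)$.

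Suppose we lower the potential of the pixel suddenly by $u$ and restore it slowly. This does work $-u\,\delta N+N_Au^2/(2k_BT)$ on the gas, so the best choice of $u$ extracts $\frac12k_BT\xi/(1+\xi)$ on average. Recoil deposits $2\Ere N_AD=\frac12k_BT_*\xi$. The net energy removed is
\begin{equation}
\frac{k_B}{2}\left(\frac{\xi}{1+\xi}\,T-\xi\,T_*\right), \label{eq:pixel}
\end{equation}
which can be positive only if $T>T_*$. Reference~\cite{Mehdi} instead counts an image as effective once ${\rm SNR}\gg1$. That condition reveals the mean density, which is already known. Resolving the fluctuations takes $N_A$ times more light.

\SectionPRL{Limit for a thermal gas}
Let $G(\rho)\,dD$ be the mean change of the entropy $S=-\Tr\rho\ln\rho$ in one step of Eq.~\eqref{eq:sme}. It does not depend on $H_t$. Our key step is that $G$ is convex in $\rho$ (Appendix A). This lets us replace the conditional state by its average $\bar\rho_D$ over all records at dose $D$. For every controller,
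\begin{equation}
S(\bar\rho_D)-S(\bar\rho_0)\geq\int_0^DG(\bar\rho_{D'})\,dD'. \label{eq:entropy}
\end{equation}

Now let $\bar\rho$ be a Gibbs state at temperature $T$, with levels $E_a$ and populations $p_a$. Write $\hbar\omega_{ba}=E_b-E_a$ and $\theta=\hbar\omega/2k_BT$. The symmetrized spectrum of the imaged density is
\begin{equation}
\mu(\omega)=\sum_{j,a,b}\frac{p_a+p_b}{2Nf}\,|\langle b|\delta L_j|a\rangle|^2\,\delta(\omega-\omega_{ba}).
\end{equation}
Its total weight is $\Phi=\sum_j{\rm Var}(L_j)/(Nf)$, the static structure factor averaged over the lens aperture. Appendix A gives exactly
\begin{equation}
G=2N\Big(\frac{\Tre}{T}-\eta f\tilde\Phi\Big),\quad \tilde\Phi=\int\theta\coth\theta\;\mu\,d\omega . \label{eq:G}
\end{equation}

This has two consequences. First, a thermal steady state with the probe on requires $G\leq0$. Second, consider a cycle in which a weak image of a thermal gas is followed by arbitrary control and then by rethermalization. The Gibbs state minimizes the free energy, so $\Delta E\geq k_BT\Delta S$. As $D\to0$,
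\begin{equation}
\frac{\Delta E}{ND}\geq2\Ere\Big(1-\frac{T\tilde\Phi}{T_*}\Big). \label{eq:rate}
\end{equation}
In both cases the limit $T_{\min}$ solves $T\tilde\Phi=T_*$. A sum rule gives $\Phi\leq\tilde\Phi\leq\Phi+2f\Tre/3T$ (Appendix A), and hence the precise form of Eq.~\eqref{eq:main}:
\begin{equation}
1-\tfrac23\eta f^2\;\leq\;\frac{T_{\min}\Phi(T_{\min})}{T_*}\;\leq\;1 . \label{eq:sandwich}
\end{equation}

Statistics and interactions thus enter only through $\Phi$, which can be measured from equilibrium images. For a harmonically trapped ideal Bose gas above its transition temperature $T_c$, bunching gives at most $\Phi=\zeta(2)/\zeta(3)\approx1.37$ (Appendix C). Reaching condensation therefore requires $T_c\gtrsim0.73\,T_*$. For a uniform ideal Fermi gas with Fermi temperature $T_F\gg T_*$, we have $\Phi\simeq3T/2T_F$ and
\begin{equation}
T_{\min}\simeq\sqrt{2T_*T_F/3}. \label{eq:fermi}
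\end{equation}

\SectionPRL{Optimal control}
Equation~\eqref{eq:rate} can be attained by a potential with the same resolution as the image. After a short image of dose $D$, let $w_j=y_j-2\sqrt\eta\langle L_j\rangle D$ be the record minus its thermal mean. We apply
\begin{equation}
V_{\rm C}(\bm r,t)=-\hbar g(t)\sum_jw_jh_j(\bm r),\qquad t>0. \label{eq:control}
\end{equation}
With $\tilde g(\omega)=\int_0^\infty g(t)e^{i\omega t}dt$, the energy change as $D\to0$ is (Appendix B)
\begin{align}
\frac{\Delta E}{ND}={}&2\Ere\Big[1-\frac{T(\tilde\Phi-\Phi_0)}{T_*}\Big]\nonumber\\
&+f\!\int_{\omega\neq0}\!\hbar\omega\tanh\theta\,\big|\tilde g-i\sqrt\eta\coth\theta\big|^2\mu\,d\omega . \label{eq:square}
\end{align}
Here $\Phi_0$ is the weight of $\mu$ at exactly $\omega=0$. It is the part of the density autocorrelation that survives a long-time average. We assume that these correlations decay, as they do in a fluid, so that $\Phi_0$ is negligible. Appendix B constructs causal pulses $g$ that make the last term arbitrarily small. Equation~\eqref{eq:rate} is therefore the optimum, and repeated cycles cool the gas to $T_{\min}$.

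One simple pulse suffices to within the accuracy of Eq.~\eqref{eq:sandwich}. Let $\delta n_{\rm est}=\sum_jw_ju_j/(\sqrt{\eta\sigma_0}D)$ be the measured column density minus its mean. The choice $\hbar g=2\sqrt\eta\,k_BT_ge^{-t/\tau}$, where $T_g$ sets the gain, gives
\begin{equation}
V_{\rm C}=-\eta\sigma_0D\,k_BT_g\,\delta n_{\rm est}(x,y)\,e^{-t/\tau}. \label{eq:simple}
\end{equation}
For $T_g=T$ it achieves
\begin{equation}
\frac{\Delta E}{ND}\leq2\Ere\Big[1-\frac{T}{T_*}\int\frac{\omega^2\tau^2}{1+\omega^2\tau^2}\,\mu\,d\omega\Big]. \label{eq:achieve}
\end{equation}
The integral approaches $\Phi$ once $\tau$ is much longer than the lifetime of the density correlations. This controller needs only the temperature and the mean density profile. It follows the quench-and-release pattern of reversible information engines~\cite{Jacobs,HorowitzParrondo}, and a related quench has been proposed for condensates~\cite{Hurst}. In contrast to cold damping~\cite{Goh,Mehdi2025}, which differentiates the record, it integrates the record.

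\SectionPRL{Cooling without rethermalization}
A controller might try to evade Eq.~\eqref{eq:sandwich} with strong images or non-thermal states. We can bound this possibility for non-interacting, distinguishable atoms that start uncorrelated and recoil independently under $\mathcal L_u$. Let $s_1$ be the entropy of the averaged state of one atom, and let $mk_BT_{\rm kin}$ be the largest variance of any component of its momentum. For any feedback potential and any image strength (Appendix D),
\begin{equation}
s_1(D)-s_1(0)\geq\int_0^D\!\Big[\frac{2\Tre(1-\frac23f^2)}{T_{\rm kin}+2\Tre}-2\eta fc_\eta\Big]dD'. \label{eq:noneq}
\end{equation}
Here $c_\eta=1$ for classical motion and $c_\eta=\artanh(\sqrt\eta)/\sqrt\eta$ for quantum motion. Every steady state therefore obeys
\begin{equation}
T_{\rm kin}\geq(1-\tfrac23f^2)\,T_*/c_\eta-2\Tre . \label{eq:floor}
\end{equation}

Conversely, cooling does not need collisions. Consider an ideal single-component Fermi gas in a box whose rough walls randomize the direction of each atom at fixed energy $\varepsilon$. We apply Eq.~\eqref{eq:simple} repeatedly, with weak images and long $\tau$. For $f\ll1$, the kinetic equation of Appendix E drives the occupations $n(\varepsilon)$ to
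\begin{equation}
\frac{n}{1-n}\propto\Big(1+\frac{2T_*\varepsilon}{3k_BT_g^2}\Big)^{-3T_g/T_*}. \label{eq:steady}
\end{equation}
Near energy $\varepsilon$, this is a Fermi distribution with temperature
\begin{equation}
T_\varepsilon=\frac{T_g}{2}+\frac{T_*\varepsilon}{3k_BT_g}. \label{eq:Teps}
\end{equation}
For $T_F\gg T_*$, minimizing $T_\varepsilon$ at the Fermi energy gives $T_\varepsilon=T_g=\sqrt{2T_*T_F/3}$. This is the limit in Eq.~\eqref{eq:fermi}. For a non-degenerate gas, the best gain gives $T_{\rm kin}=5T_*/3$.

In both cases the thermal de~Broglie wavelength is unresolved, since $A/\lambda_{\rm dB}^2\geq3/(8\eta f^2)$ whenever $T\geq T_*$. Reference~\cite{Mehdi} excludes cooling in this regime. It works because free flight between pixels renews the density fluctuations, like mixing in a storage ring~\cite{vanderMeer}.

\SectionPRL{Example of a large rubidium cloud}
Reference~\cite{Mehdi} considers $^{87}$Rb held at fixed widths $R_\perp=597~\mu$m and $R_z=R_\perp/180$, with $\lambda=780$~nm and $A=1~\mu{\rm m}^2$. Three-body loss reduces $N$ from $5\times10^9$ to about $10^9$, so the peak value of $N_A$ falls from $2200$ to $450$. Equation~\eqref{eq:old} stays below $1$~nK at $\eta=1$, and the cloud is predicted to reach $T_c$.

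For these parameters $\Tre=181$~nK and $f=0.073$. Thus $T_*=2.5~\mu{\rm K}/\eta$, and the two sides of Eq.~\eqref{eq:sandwich} differ by less than $0.4\%$. With the largest ideal-gas bunching, cooling stops at or above $1.8~\mu$K for $\eta=1$, and above $7~\mu$K for $\eta=0.25$. The images in that proposal are weak, with $\xi\approx0.1$ near $2~\mu$K. For strong images and classical motion, Eq.~\eqref{eq:floor} gives $2.1~\mu$K at $\eta=1$.

At fixed widths, $k_BT_c=(\hbar^2/m)\{N/[\zeta(3)R_\perp^2R_z]\}^{2/3}$. This gives $T_c=1.3~\mu$K with no atom loss, and $0.44~\mu$K for $N=10^9$. The cloud therefore does not condense, even with perfect detection. At the diffraction limit $A=R_z\lambda/2\pi$ adopted in Ref.~\cite{Mehdi}, the floor is $0.73~\mu$K, which still exceeds $T_c$ for $10^9$ atoms.

\SectionPRL{Discussion}
Our limits apply while the probe is on. Adiabatic expansion afterwards lowers the temperature but leaves the degeneracy unchanged. Density is useful because it raises $T_c$ or $T_F$, whereas $T_*$ can be lowered only by detecting more of the scattered light. For fermions, $T_F\gg T_*$ requires a Fermi wavenumber well above $k/\sqrt{\eta f}$. Multiple scattering and light-assisted collisions, which our model omits, may matter at such densities.

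Letting the recoiling atoms escape does not rescue a classical ideal gas. The recoil term then drops out of Eq.~\eqref{eq:noneq}, but $N$ falls as $e^{-(1-f)D}$. The phase-space density $Ne^{-s_1}$ cannot rise above its initial value unless $(1+2\eta)f>1$. There is no conflict with Ref.~\cite{Goh}, which starts from a gas that is already degenerate and counts spontaneous emission as loss. Nor is there a conflict with the cooling of a few selected modes~\cite{Mehdi2025,Thomas}, since our bound concerns the entropy of the whole cloud.

Several questions remain open. We have optimized the cooling per scattered photon, and have not found the fastest cooling in real time. Our controllers assume a delay much shorter than the time an atom takes to cross a pixel. For a collisionless non-degenerate gas, a factor of about $5/3$ separates our two bounds, and the quantum form of Eq.~\eqref{eq:floor} becomes empty as $\eta\to1$. Resonators, squeezed light and frequency-resolved detection lie outside Eq.~\eqref{eq:sme} as parameterized here, and could lower the limit.

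\SectionPRL{Conclusions}
Each scattered photon heats a thermal gas by $2\Ere$. Each detected one allows feedback to remove at most $2k_BT\tilde\Phi$, and a linear controller removes this amount. The balance fixes the final temperature through the equilibrium density fluctuations and the detected fraction $\eta f$. Experiments that aim for degeneracy should therefore maximize the collected light and keep $T_c$ or $T_F$ above $\Tre/(\eta f)$.

\section{Appendices}
\appendix

\section{A. Derivation of the entropy bound}
\renewcommand{\theequation}{A\arabic{equation}}\setcounter{equation}{0}
One step of measurement and scattering returns an outcome $y$ with probability $P_\rho(y)$ and leaves a state $\rho_y$. We bin the outcomes, and let the bin size vanish at the end. The map $\Lambda\rho=\bigoplus_yP_\rho(y)\rho_y$ is a quantum channel, and
\begin{equation}
G(\rho)\,dD=S(\Lambda\rho)-S(\rho)-S(P_\rho),
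\end{equation}
where $S(P_\rho)$ is the Shannon entropy. Take any ensemble of states with mean $\bar\rho=\mathbb E\rho$. Let $\chi=S(\bar\rho)-\mathbb ES(\rho)$ be its Holevo information, and let $\chi_\Lambda$ be the same quantity after $\Lambda$. Then
\begin{align}
[\mathbb EG(\rho)-G(\bar\rho)]\,dD={}&(\chi-\chi_\Lambda)\nonumber\\
&+[S(P_{\bar\rho})-\mathbb ES(P_\rho)].
\end{align}
The first term is non-negative because a channel cannot increase Holevo information~\cite{Wilde}. The second is non-negative by concavity. Hence $G$ is convex.

Feedback acts unitarily on each conditional state, so $\mathbb ES(\rho_D)=S(\bar\rho_0)+\int_0^D\mathbb EG(\rho_{D'})dD'$. Combining this with $S(\bar\rho_D)\geq\mathbb ES(\rho_D)$ and convexity proves Eq.~\eqref{eq:entropy}.

To evaluate $G$, we expand the entropy to second order in a traceless perturbation $X$:
\begin{equation}
\delta S=-\Tr(X\ln\rho)-\frac12\sum_{a,b}|X_{ab}|^2\,\frac{\ln p_a-\ln p_b}{p_a-p_b}.
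\end{equation}
Set $X=d\rho$ and average over the noise. For a Gibbs state, the first term is $\Tr(H\mathcal L\rho)dD/k_BT=2N\Tre\,dD/T$. In the second, $|X_{ab}|^2$ averages to $\eta(p_a+p_b)^2\sum_j|\langle b|\delta L_j|a\rangle|^2dD$. Since $p_a/p_b=e^{2\theta}$,
\begin{equation}
(p_a+p_b)\frac{\ln p_a-\ln p_b}{p_a-p_b}=2\theta\coth\theta .
\end{equation}
The second term is therefore $-2\eta Nf\tilde\Phi\,dD$, which proves Eq.~\eqref{eq:G}. All operators conserve atom number, so the result also holds for grand canonical states.

It remains to compare $\tilde\Phi$ with $\Phi$. Only the kinetic energy fails to commute with $L_j$. The mean square wavevector in the disc is $2\pi/A$, so $\sum_j|\nabla h_j|^2=2\pi f/A$. The backaction heating per atom is thus
\begin{equation}
\frac{1}{2N}\sum_j\langle[L_j,[H,L_j]]\rangle=\frac{\hbar^2}{2m}\frac{2\pi f}{A}=\frac43f^2\Ere . \label{eq:BA}
\end{equation}
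In the energy basis, the left side equals $2fk_BT\int\theta\tanh\theta\,\mu\,d\omega$. Hence $\int\theta\tanh\theta\,\mu\,d\omega=2f\Tre/3T$. Finally, $\theta\coth\theta-\theta\tanh\theta=2\theta/\sinh2\theta\leq1$, so
\begin{equation}
1\leq\theta\coth\theta\leq1+\theta\tanh\theta .
\end{equation}
Integrating against $\mu$ gives the bounds on $\tilde\Phi$ used for Eq.~\eqref{eq:sandwich}.

\section{B. Energy removed by the controller}
\renewcommand{\theequation}{B\arabic{equation}}\setcounter{equation}{0}
Let $\rho$ be diagonal in energy, and let $\rho_w$ be the conditional state after the image. Up to $O(D^2)$, Eq.~\eqref{eq:sme} gives
\begin{gather}
\mathbb E\rho_w=\rho+D\mathcal L\rho,\qquad \mathbb E[w_j\rho_w]=\sqrt\eta D\{\delta L_j,\rho\},\nonumber\\
\mathbb E[w_jw_l\rho_w]=D\delta_{jl}\rho .
\end{gather}
Higher moments are $O(D^2)$. In the interaction picture, the pulse in Eq.~\eqref{eq:control} produces the unitary $\exp[i\sum_jw_jK_j+iB+O(w^3)]$. Here $K_j=\int_0^\infty g(t)L_j(t)dt$, and $B$ is Hermitian and quadratic in $w$. To first order in $D$, the averaged state changes by
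\begin{equation}
D\mathcal L\rho+D\sum_j\Big(i\sqrt\eta\,[K_j,\{\delta L_j,\rho\}]+\mathcal D[K_j]\rho\Big)
\end{equation}
plus a commutator with $\rho$, which leaves the populations unchanged. We have $\langle b|K_j|a\rangle=\tilde g(\omega_{ba})\langle b|L_j|a\rangle$ and $\tilde g(-\omega)=\tilde g(\omega)^*$. Apart from $\mathcal L_u$, the diagonal elements therefore describe transitions $a\to b$ with probability per unit dose
\begin{equation}
\sum_j|\langle b|L_j|a\rangle|^2\Big[1-2\sqrt\eta\Imag\tilde g+|\tilde g|^2\Big]_{\omega=\omega_{ba}}. \label{eq:W}
\end{equation}

We multiply by $p_a\hbar\omega_{ba}$, sum, and symmetrize in $a$ and $b$. For a Gibbs state, $p_a-p_b=(p_a+p_b)\tanh\theta$. The first term in the bracket combines with $\mathcal L_u$ to give Eq.~\eqref{eq:heat}, so
\begin{equation}
\frac{\Delta E}{ND}=2\Ere-f\!\int\!\hbar\omega\big[2\sqrt\eta\Imag\tilde g-|\tilde g|^2\tanh\theta\big]\mu\,d\omega . \label{eq:dE}
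\end{equation}
Completing the square at $\omega\neq0$ gives Eq.~\eqref{eq:square}.

A trapped gas has a discrete spectrum. For a finite set $\Omega$ of its positive transition frequencies, choose
\begin{equation}
g(t)=\frac{2\sqrt\eta}{\tau}e^{-t/\tau}\sum_{\omega\in\Omega}\coth\theta\,\sin\omega t .
\end{equation}
Then $\tilde g$ is bounded uniformly in $\tau$. As $\tau\to\infty$, it tends to $i\sqrt\eta\coth\theta$ on $\pm\Omega$ and to zero elsewhere. By dominated convergence, the last term of Eq.~\eqref{eq:square} tends to $2\eta fk_BT\int\theta\coth\theta\,\mu\,d\omega$, taken over the nonzero frequencies outside $\pm\Omega$. This vanishes as $\Omega$ grows, because $\tilde\Phi$ is finite. The limit $D\to0$ is taken first throughout.

For Eq.~\eqref{eq:simple}, $\hbar\tilde g=2\sqrt\eta\,k_BT_g/(\tau^{-1}-i\omega)$. With $\varphi=\omega^2\tau^2/(1+\omega^2\tau^2)$,
\begin{align}
\hbar\omega\Imag\tilde g&=2\sqrt\eta\,k_BT_g\,\varphi,\nonumber\\
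|\hbar\omega\tilde g|^2&=4\eta(k_BT_g)^2\varphi . \label{eq:pulse}
\end{align}
At $T_g=T$, the energy removed in Eq.~\eqref{eq:dE} is $2\eta fk_BT\int\varphi\,(2-\theta^{-1}\tanh\theta)\,\mu\,d\omega$. Since $\theta^{-1}\tanh\theta\leq1$, Eq.~\eqref{eq:achieve} follows.

\section{C. Fluctuations of ideal gases}
\renewcommand{\theequation}{C\arabic{equation}}\setcounter{equation}{0}
Let $n_\alpha$ be the grand canonical occupations of the one-atom levels. Wick's theorem gives
\begin{equation}
\Phi=1\pm\frac{1}{Nf}\sum_{j,\alpha,\beta}|\langle\beta|h_j|\alpha\rangle|^2n_\alpha n_\beta ,
\end{equation}
with the upper sign for bosons. Using $n_\alpha n_\beta\leq(n_\alpha^2+n_\beta^2)/2$ and Eq.~\eqref{eq:modes}, we find $|\Phi-1|\leq\sum_\alpha n_\alpha^2/N$. Thus $\Phi\to1$ in the non-degenerate limit.

For uncondensed bosons of fugacity $z$ in a 3D harmonic trap whose level spacings are much smaller than $k_BT$,
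\begin{equation}
\Phi\leq\frac{\sum_\alpha n_\alpha(1+n_\alpha)}{N}=\frac{\sum_{l\geq1}z^l/l^2}{\sum_{l\geq1}z^l/l^3}\leq\frac{\zeta(2)}{\zeta(3)} .
\end{equation}
The last step holds because the ratio is the mean of $l$ under the weights $z^l/l^3$, which increases with $z$.

For uniform fermions, the $h_j$ connect levels near the Fermi surface that differ by at most about $\hbar v_F\sqrt{4\pi/A}$, where $v_F$ is the Fermi velocity. If this is much less than $k_BT$, then $n_\beta\simeq n_\alpha$, and $\Phi\simeq\sum_\alpha n_\alpha(1-n_\alpha)/N\simeq3T/2T_F$ for $T\ll T_F$. At the temperature in Eq.~\eqref{eq:fermi}, the ratio of these two energies is $4f\sqrt\eta$, so the condition holds for small $f$.

\section{D. Bound far from equilibrium}
\renewcommand{\theequation}{D\arabic{equation}}\setcounter{equation}{0}
Let $s$ be the entropy of atom 1 conditioned on all other atoms and on the record. Conditioning on the other senders is a standard device for multiple-access channels with feedback~\cite{LiuHan}. Initially $s=s_1$, and $s\leq s_1$ at all times, so it suffices to bound the change of $s$.

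Given the record, the motion is a separate unitary on each atom, or classically a separate volume-preserving map. It leaves $s$ unchanged. By data processing~\cite{Wilde}, operations on the conditioning systems alone cannot lower $s$. Only the recoil of atom 1 and the image remain.

\emph{Recoil.} Let $U_{\bm q}$ shift the momentum of atom 1 by $\hbar\bm q$. Applying it with a small probability raises $s$ by that probability times the mean relative entropy $S(U_{\bm q}\rho U_{\bm q}^\dagger\Vert\rho)$. Relative entropy cannot increase if we discard the record and keep only the momentum of atom 1 along $\bm q$. This leaves two distributions $P$ and $P'$ with equal variance $v\leq mk_BT_{\rm kin}$, whose means differ by $a=\hbar q$.

Following Ref.~\cite{Nishiyama}, put $P_u=(1-u)P+uP'$. Differentiation gives $\partial_uS(P\Vert P_u)=u^{-1}\int(P-P_u)^2/P_u$. The means of $P$ and $P_u$ differ by $ua$, and $P_u$ has variance at most $v+a^2/4$. By the Cauchy--Schwarz inequality, the integral is at least $u^2a^2/(v+a^2/4)$. Integrating over $u$ and using $q\leq2k$ gives
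\begin{equation}
S(P\Vert P')\geq\frac{a^2}{2v+a^2/2}\geq\frac{\hbar^2q^2/2m}{k_B(T_{\rm kin}+2\Tre)} .
\end{equation}
By Eqs.~\eqref{eq:heat} and \eqref{eq:BA}, the numerator summed over unimaged photons is $2\Ere(1-\frac23f^2)$ per unit dose. This is the first term of Eq.~\eqref{eq:noneq}.

\emph{Image, classical motion.} Backaction is a random potential, which we may add to the record. Given the other atoms, $dy_j$ consists of a known offset, the signal $2\sqrt\eta\,h_j(\bm r_1)dD$, and Gaussian noise of variance $dD$. A Gaussian channel carries at most half its signal-to-noise power ratio in nats. Hence $s$ falls by at most $2\eta\sum_j\langle h_j^2\rangle dD=2\eta f\,dD$.

\emph{Image, quantum motion.} For each $j$, take a probe with $[X,Y]=i$ in a centered Gaussian state $\varrho$, with $\langle X^2\rangle=1/4\eta$, $\langle Y^2\rangle=1$ and zero covariance. Applying $\exp(-i\sqrt{dD}\,L_jY)$ and reading $dy_j=2\sqrt{\eta\,dD}\,X$ reproduces the $L_j$ terms of Eq.~\eqref{eq:sme}. The coupling factorizes over atoms. We include the probe among the conditioning systems and couple atom 1 first, after which the remaining operations cannot lower $s$.

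This first coupling preserves the total entropy and the state of the other atoms. By subadditivity, it lowers $s$ by at most $S(\varrho')-S(\varrho)$, where $\varrho'$ is the new probe state. Positivity of relative entropy bounds this by $-\Tr[(\varrho'-\varrho)\ln\varrho]$. For $\eta<1$,
\begin{equation}
-\ln\varrho=\artanh(\sqrt\eta)\Big(2\sqrt\eta X^2+\frac{Y^2}{2\sqrt\eta}\Big)+{\rm const}.
\end{equation}
The coupling raises $\langle X^2\rangle$ by $\langle h_j^2\rangle dD$ and conserves $Y$. Summing over $j$, we find that $s$ falls by at most $2f\sqrt\eta\artanh(\sqrt\eta)\,dD$. This completes the proof of Eq.~\eqref{eq:noneq}.

If unimaged photons eject atoms instead, the loss times are independent of the motion. We may condition on them and apply the same argument to a surviving atom, omitting the recoil step.

\section{E. Kinetics of the collisionless gas}
\renewcommand{\theequation}{E\arabic{equation}}\setcounter{equation}{0}
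We use the usual closure of kinetic theory, in which the occupations of different levels are uncorrelated. Wall scattering makes them functions of $\varepsilon$ alone. Each $L_j$ moves one atom at a time. By Eq.~\eqref{eq:W}, a hop with energy change $\Delta=\hbar\omega$ has the direction-averaged rate $W_e-W_o$ per unit dose. The part $W_e$ is even under reversal of the hop, and contains recoil and the $|\tilde g|^2$ term. The part $W_o$ is odd, and contains $2\sqrt\eta\Imag\tilde g$. With Pauli blocking, the net flow from a level of occupation $n$ to one of occupation $n'$ is
\begin{equation}
W_e(n-n')-W_o[n(1-n')+n'(1-n)].
\end{equation}
Let $\nu\propto\sqrt\varepsilon$ be the density of states. To leading order in $\Delta$, the flows give $\nu\,\partial_Dn=-\partial_\varepsilon J$, with
\begin{equation}
J=-\nu\Big[\tfrac12\textstyle\sum W_e\Delta^2\,\partial_\varepsilon n+\sum W_o\Delta\;n(1-n)\Big].
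\end{equation}
The sums run over final states.

For an atom of velocity $\bm v$, recoil contributes $\frac12\langle(\hbar\bm q\cdot\bm v)^2\rangle=\frac43\Ere\varepsilon$ to the first coefficient. By Eqs.~\eqref{eq:modes} and \eqref{eq:pulse} with $\varphi\to1$, feedback contributes $2\eta f(k_BT_g)^2$ to the first coefficient and $4\eta fk_BT_g$ to the second. Therefore
\begin{equation}
J=-4\eta fk_BT_g\,\nu\,\big[k_BT_\varepsilon\,\partial_\varepsilon n+n(1-n)\big],
\end{equation}
with $T_\varepsilon$ given by Eq.~\eqref{eq:Teps}. Setting $J=0$ gives Eq.~\eqref{eq:steady}. The expansion in $\Delta$ is controlled for small $f$, since $\hbar k|\bm v|/k_BT_\varepsilon\leq\sqrt{6\eta f}$ at every energy.

To see that the gas relaxes to this state, let $U=\int d\varepsilon/k_BT_\varepsilon$ and
\begin{equation}
\mathcal F=\int\nu\,[nU+n\ln n+(1-n)\ln(1-n)]\,d\varepsilon .
\end{equation}
Integration by parts gives
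\begin{equation}
\frac{d\mathcal F}{dD}=-\int\frac{J^2\,d\varepsilon}{4\eta fk_B^2T_gT_\varepsilon\,\nu\,n(1-n)},
\end{equation}
so $\mathcal F$ decreases until $J=0$.

For $n\ll1$ and $b=3T_g/T_*>5/2$, the mean energy of Eq.~\eqref{eq:steady} is a ratio of beta functions. It gives $T_{\rm kin}=T_*b^2/(6b-15)$, whose minimum is $5T_*/3$ at $b=5$.

\end{document}
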